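\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bo}{{\bf 0}}
\newcommand{\be}{{\bf e}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\sP}{{\sf P}}
\newcommand{\sE}{{\sf E}}

\begin{document}

\begin{center}
\large{\bf TRACY--WIDOM FLUCTUATIONS OF THE FRONT\\
OF A BRANCHING WALK WITH RANDOM CATALYSTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1cm

\begin{abstract}
We study a directed catalytic branching random walk on $\mathbb{Z}^2$ in which every site carries a catalyst of random, inverse-gamma, productivity. We prove that its front fluctuates on the scale $t^{1/3}$ in the diagonal direction, and that all three Tracy--Widom laws occur. For symmetric jumps the maximal projection of the population has the GOE limit law and the passage time has the GUE one. When the lateral edge of the population runs along the diagonal, its position has the GSE limit law, although the front defined by the mean particle numbers has the GUE one. This edge is the maximum of a branching random walk on $\mathbb{Z}$ in a space-time random environment. The GUE law also fails for the passage time whenever the jumps are asymmetric. In these two cases the particles lag behind their mean by a power of time instead of a logarithm, and the first moment gives the wrong fluctuation law.

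\vskip0.5cm 2020 {\it AMS classification}: 60J80, 60K37, 60F05.
\end{abstract}

\section{Introduction}\label{s:intro}

The question of how far a branching random walk (BRW) spreads goes back to the 1970s. In a homogeneous medium the rescaled population has a deterministic shape \cite{Biggins}. Its maximum on the line consists of a linear term, a negative logarithmic term and a bounded fluctuation, see \cite{Bramson}, \cite{Aidekon}.

In a \emph{catalytic} BRW (CBRW) reproduction is attached to the sites of the lattice, and two notions of front are in use. Molchanov and Yarovaya \cite{MY} define the front through moments of the local particle numbers. We call the place where the mean particle number is of order one the \emph{moment front}. Carmona and Hu \cite{CH} and Bulinskaya \cite{B18} follow the particles themselves. Our starting point is the paper \cite{B19}, which treats finitely many catalysts and light-tailed jumps. It shows that the maximal projection of the population on any direction differs from a linear function of time by a stochastically bounded quantity, and describes the distribution of this quantity.

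Much less is known when the catalysts fill the lattice and have random strength. Shape theorems and growth rates are available for static media \cite{CP} and for space-time media \cite{CY}. Fluctuations are understood when the medium depends on one coordinate only. For a static medium on $\mathbb{Z}$, under a ballisticity condition, \v{C}ern\'y and Drewitz \cite{CD} proved that they are Gaussian of order $\sqrt t$. Given the medium, the maximum is tight around its median \cite{CDO}, \cite{CDa}. Media depending on time only are studied in \cite{MM}. In \cite{Bramson}, \cite{CD} and \cite{MM} the particle front stays within a logarithmic distance of the moment front.

If the medium depends on two coordinates, the conditional mean of a particle number is the partition function of a polymer. One therefore expects the front to belong to the Kardar--Parisi--Zhang class, with fluctuations of order $t^{1/3}$ and the GUE Tracy--Widom law. The closest result known to us is due to Barraquand and Corwin \cite{BC}. They obtained the GUE law for the maximum of exponentially many walkers, without branching, in a common Beta environment. We know of no earlier Tracy--Widom theorem for the front of a branching system.

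We prove such theorems for a CBRW whose mean is the log-gamma polymer of Sepp\"al\"ainen \cite{Sep}. The exponent $1/3$ is confirmed, but the expected law turns out to be correct only under a symmetry. The reason is that the mean particle number at distance $n$ is carried by paths which wander by $n^{2/3}$ from a straight line. If this line runs along the edge of the population, then an excursion to the outer side crosses a region where the mean particle number is $\exp\{-{\rm const}\cdot n^{2/3}\}$. Such excursions contribute to the mean, but no particle makes them. The edge thus acts on the polymer as a wall, and the wall changes the GUE law into the GSE one.

The limit theorems for the polymer itself are quoted from \cite{BCD}, \cite{IMS} and \cite{BOZ}. Our contribution is to identify the polymer problem which governs the particles, and to carry out the reduction with an error $o(n^{1/3})$. We use a second moment method with a barrier, in the tradition of \cite{Bramson}. We also use the slow decorrelation principle of \cite{CFP}, by which short end pieces of a polymer may be altered at a negligible cost.

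Section~\ref{s:results} describes the model and states the results. Section~\ref{s:proofs} contains the proofs. It begins with estimates for the polymer, passes to a lower bound for the particle numbers common to all regimes, and then treats the regimes in turn.

\section{Description of the model and main results}\label{s:results}

Fix $\theta>0$, $c>0$ and $p\in(0,1/2]$. The medium $\gamma=(\gamma_{\bx})_{\bx\in\mathbb{Z}^2}$ consists of independent ${\rm Gamma}(2\theta)$ variables, where ${\rm Gamma}(\rho)$ has the density $u^{\rho-1}e^{-u}/\Gamma(\rho)$, $u>0$. The catalyst at the site $\bx$ has \emph{productivity} $m_{\bx}:=c/\gamma_{\bx}$.

At time $0$ one particle is born at the origin. A particle born at $\bx$ lives there for an exponential time with mean $1$ and then dies, leaving $\xi\geq0$ children. Each child is born at $\bx+\be_1$ with probability $p$ and at $\bx+\be_2$ otherwise. Given $\gamma$, all lifetimes, offspring numbers and jumps are independent. The law of $\xi$ is a fixed measurable function of $m_{\bx}$, subject only to the conditions
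\begin{equation}\label{offspring}
\sE^{\gamma}\xi=m_{\bx},\qquad \sE^{\gamma}\xi(\xi-1)\leq C_0(m_{\bx}+m_{\bx}^2)
\end{equation}
with some constant $C_0$. Poisson and geometric laws are examples. We write $\sP^{\gamma}$ for the probability given the medium and $\sP$ for its average over $\gamma$.

Put $l(\bx):=x_1+x_2$ and $d(\bx):=x_1-x_2$, and call $l(\bx)$ the \emph{level} of $\bx$. Generation $n$ lives on level $n$. Hence the values of $d$, observed generation by generation, form a BRW on $\mathbb{Z}$ with jumps $\pm1$ in an i.i.d. space-time environment.

Let $\psi:=\Gamma'/\Gamma$ and
$$
\sigma:=(-\psi''(\theta))^{1/3},\qquad \sigma_n:=\sigma(n/2)^{1/3},
$$
$$
\kappa:=\frac12\ln\frac{1-p}{p},\qquad f:=\ln\left(c\sqrt{p(1-p)}\right)-\psi(\theta).
$$
The number $f$ is the growth rate, per generation, of the conditional mean number of births on the diagonal. We assume throughout that $f\geq0$ and $f+\kappa>0$. Define $a\in(0,1]$ and $\lambda\geq0$ by
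$$
a-1-\ln a=f,\qquad \lambda:=1/a-1.
$$
Let $\mathcal{S}$ be the event that every level $n\geq0$ is reached. It has positive probability by Lemma~\ref{L:growth}, and we set $\sP^{*}:=\sP(\,\cdot\mid\mathcal{S})$.

We measure the front in three ways.

\begin{itemize}
\item $M_t$ is the largest level of a particle alive at time $t$. This is the maximal projection studied in \cite{B19}, for the direction $(1,1)$.
\item For even $n$, $T_n$ is the time of the first birth at $\bx_n:=(n/2,n/2)$, and $T_n=\infty$ if there is none. For $f>0$ we put $X_n:=\lambda(an-T_n)/\sigma_n$.
\item $R_n$ is the largest value of $d$ in generation $n$. It is the position of the lateral edge of the population, and also the maximum of the BRW on $\mathbb{Z}$ mentioned above.
\end{itemize}

The corresponding moment fronts are defined as follows. Let $\overline{T}_n$ be the time at which the $\sE^{\gamma}$-mean of the number of births at $\bx_n$ reaches $1$. Let $\overline{R}_n$ be the largest $d(\bx)$ among the sites $\bx$ of level $n$ at which the $\sE^{\gamma}$-mean of the total number of births is at least~$1$.

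Let $q$ solve $q''(y)=yq(y)+2q(y)^3$ with $q(y)\sim{\rm Ai}(y)$ as $y\to+\infty$, and put $Q(y):=\frac12\int_y^{\infty}q(u)\,du$. The GUE, GOE and GSE Tracy--Widom distribution functions, in the normalization of Baik and Rains \cite{BR}, are
$$
F_2(y)=\exp\left\{-\int_y^{\infty}(u-y)q(u)^2\,du\right\},\quad F_1=\sqrt{F_2}\,e^{-Q},\quad F_4=\sqrt{F_2}\,\cosh Q.
$$
They are continuous, and $0<F_2<F_4<1$ everywhere.

\begin{theorem}\label{T:symmetric}
Let $p=1/2$ and $f>0$. Then, for each $y\in\mathbb{R}$,
$$
\lim_{t\to\infty}\sP^{*}\left(M_t\leq\frac{t}{a}+\frac{\sigma\,t^{1/3}}{2(1-a)a^{1/3}}\,y\right)=F_1(y),\qquad
\lim_{n\to\infty}\sP^{*}\left(X_n\leq y\right)=F_2(y).
$$
\end{theorem}

The next theorem is the central one. The condition $f=0$ says that the lateral edge runs along the diagonal. For any $\theta>0$ and $p<1/2$ it holds for exactly one value of $c$.

\begin{theorem}\label{T:edge}
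Let $p<1/2$ and $f=0$. Then, for each $y\in\mathbb{R}$,
$$
\lim_{n\to\infty}\sP^{*}\left(\kappa R_n\leq y\sigma_n\right)=F_4(y),\qquad\mbox{whereas}\qquad
\lim_{n\to\infty}\sP^{*}\left(\kappa\overline{R}_n\leq y\sigma_n\right)=F_2(y).
$$
\end{theorem}

The discrepancy between the two fronts is present for all larger values of $c$ as well.

\begin{theorem}\label{T:asymmetric}
Let $p<1/2$ and $f>0$. Under $\sP^{*}$ the law of $\lambda(an-\overline{T}_n)/\sigma_n$ converges to $F_2$. The variables $X_n$ are stochastically bounded as $n\to\infty$, and the distribution function $G$ of any subsequential limit satisfies
$$
F_2\leq G\leq F_4,\qquad G\neq F_2.
$$
Moreover, if $\theta$ is fixed and $\kappa/(1-a)\to\infty$, then these functions $G$ converge to $F_4$ uniformly.
\end{theorem}

The inequalities $F_2\leq G\leq F_4$ force $G$ to be non-degenerate. So $n^{1/3}$ is the exact order of the fluctuations of $T_n$ for all $p$ and all $f>0$.

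\begin{corollary}\label{C:lag}
Let $p<1/2$. Put $\Delta_n:=\overline{R}_n-R_n$ if $f=0$ and $\Delta_n:=T_n-\overline{T}_n$ if $f>0$. Then $\Delta_n/n^{1/3}$ is stochastically bounded under $\sP^{*}$, and there is $\varepsilon>0$ such that $\sP^{*}(\Delta_n\geq\varepsilon n^{1/3})\geq\varepsilon$ for all large $n$.
\end{corollary}

Unlike in \cite{B19}, the jumps here are directed and children leave the catalyst at birth. These features, the gamma law and the choice of the diagonal are what make the quoted polymer theorems applicable. We expect the same behavior for general planar media, but do not prove it.

We also do not prove that the limit in Theorem~\ref{T:asymmetric} is unique. In that regime a line of descent can make an outward excursion, provided that it slows down enough to stay behind the front. This suggests a conjecture. The limit should be the supremum, over paths from $(0,0)$ to $(0,1)$ in the directed landscape \cite{DOV}, of the length of the path minus a multiple of the Dirichlet energy of its least concave majorant. The multiple should be proportional to $\kappa^2/(1-a)^2$.

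\section{Proof of the main results}\label{s:proofs}

The letter $C$ denotes constants which depend only on the parameters of the model. The abbreviation w.h.p. means ``with probability tending to $1$ as $n\to\infty$''. We use the even integers
$$
w:=2\lfloor n^{0.35}\rfloor,\qquad k:=2\lfloor n^{0.42}\rfloor.
$$

A \emph{path} has steps $\be_1$ and $\be_2$. Its weight is the product of $1/\gamma_{\bz}$ over all its sites $\bz$ except the last one. For a family $\Pi$ of paths from $\bx$ to $\by$, let $Z_{\Pi}$ be the sum of their weights and put
$$
\Phi_{\Pi}:=\ln Z_{\Pi}+\psi(\theta)\,l(\by-\bx).
$$
We write $Z(\bx,\by)$ and $\Phi(\bx,\by)$ when $\Pi$ contains all paths, and $\Phi^{u}(\bx,\by)$ when it contains the paths on which $d\leq u$. For $u=\max\{d(\bx),d(\by)\}$ the latter is denoted by $\Phi^{-}(\bx,\by)$. These quantities depend only on the medium on the levels $l(\bx),\ldots,l(\by)-1$, and they are superadditive under concatenation of paths.

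Consider a particle born at $\bx$, and let $j=l(\by-\bx)$. The $\sE^{\gamma}$-mean of the number of its descendants born at $\by$, whose line of descent follows a path of $\Pi$, equals
\begin{equation}\label{mean}
\exp\left\{\Phi_{\Pi}+fj-\kappa\,d(\by-\bx)\right\}.
\end{equation}
Each of them is born later than the ancestor by a sum $\tau_j$ of $j$ exponential lifetimes. The lifetimes are independent of the genealogy, the positions and the medium. Since $\ln(1+\lambda)-\lambda a=f$, the exponential Chebyshev inequality gives
\begin{equation}\label{time_up}
\sP(\tau_j\leq aj+D)\leq e^{-fj+\lambda D},\qquad D\in\mathbb{R}.
\end{equation}
For large $j$ and $|D|\leq aj/2$, Stirling's formula for the density of $\tau_j$ gives
\begin{equation}\label{time_low}
\sP(aj+D-1\leq\tau_j\leq aj+D)\geq\exp\left\{-fj+\lambda D-C(D^2/j+\ln j)\right\}.
\end{equation}

For a site $\bx$ and a time $s$ introduce
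$$
D(\bx,s):=s-a\,l(\bx),\qquad U(\bx,s):=\lambda D(\bx,s)-\kappa\,d(\bx).
$$
We call $D(\bx,s)$ the \emph{delay}. By (\ref{mean}) and (\ref{time_up}), a particle born at $\bx$ at time $s$ has on average at most
\begin{equation}\label{first}
\exp\left\{\Phi(\bx,\by)+U(\by,s')-U(\bx,s)\right\}
\end{equation}
descendants born at $\by$ by time $s'$. The same holds with $\Phi_{\Pi}$ for the descendants which follow $\Pi$. If $f=0$, then $\lambda=0$ and time plays no role. In that case all restrictions on birth times below are to be omitted.

We shall use four known results. In them $\widetilde Z(\bx,\by):=Z(\bx,\by)/\gamma_{\by}$ includes the weight of the last site.

\medskip
(A) \emph{Stationary model} (\cite{Sep}, Theorem~3.3). In the quadrant $\mathbb{Z}_+^2$ put $\gamma_{\bo}=1$. Replace $\gamma_{\bx}$ by independent ${\rm Gamma}(\rho_1)$ variables on the rest of the horizontal axis and by independent ${\rm Gamma}(\rho_2)$ variables on the rest of the vertical axis. Denote $\widetilde Z(\bo,(i,j))$ in this medium by $Z^{\circ}_{i,j}$. If $\rho_1+\rho_2=2\theta$, then for each $i$ the ratios $Z^{\circ}_{i,j-1}/Z^{\circ}_{i,j}$, $j\geq1$, are independent ${\rm Gamma}(\rho_2)$ variables.

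\smallskip
(B) \emph{Full space} (\cite{BCD}, Theorem~1.2, which extends \cite{BCR} and \cite{KQ}). Put
$$
\Lambda(\bv):=\min_{0<\rho<2\theta}\left(-v_1\psi(\rho)-v_2\psi(2\theta-\rho)\right).
$$
If $l(\bv)\to\infty$ and $|d(\bv)|\leq l(\bv)/2$, then the law of $(\ln\widetilde Z(\bo,\bv)-\Lambda(\bv))/\sigma(\bv)$ converges to $F_2$. Here $\sigma(\bv)$ is deterministic, of exact order $l(\bv)^{1/3}$, and $\sigma(\bx_n)=\sigma_n$.

\smallskip
(C) \emph{Half space} (the Baik--Rains transition for the log-gamma polymer, \cite{IMS}). Let $\alpha\geq0$, and replace $\gamma_{\bx}$ on the diagonal by independent ${\rm Gamma}(\theta+\alpha)$ variables. Let $\widetilde Z_{\alpha}(N)$ be the partition function, last site included, of the paths from $\bo$ to $(N,N)$ on which $d\leq0$. Then the law of $(\ln\widetilde Z_{\alpha}(N)+2\psi(\theta)N)/(\sigma N^{1/3})$ converges to $F_4$ if $\alpha>0$ and to $F_1$ if $\alpha=0$.

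\smallskip
(D) \emph{Replica identity} (\cite{BOZ}, with the symmetric polymer folded onto the half-quadrant). If $\gamma'_{\bx}$ are ${\rm Gamma}(\theta)$ variables, independent of each other and of $\gamma$, then $\sum_{l(\bx)=N}Z(\bo,\bx)^2/\gamma'_{\bx}$ has the same law as $\widetilde Z_0(N)$.

\medskip
The case $\alpha=\theta$ of (C) is our unmodified medium. The logarithm of the sum in (D) differs from $2\max_{\bx}\ln Z(\bo,\bx)$ by a term of order $\ln N$ in probability. Consequently, under $\sP$,
\begin{equation}\label{limits}
\frac{\Phi(\bo,\bx_n)}{\sigma_n}\Rightarrow F_2,\qquad
\frac{\Phi^{-}(\bo,\bx_n)}{\sigma_n}\Rightarrow F_4,\qquad
\frac{\max_{l(\bx)=n}\Phi(\bo,\bx)}{\sigma n^{1/3}/2}\Rightarrow F_1.
\end{equation}

The first lemma bounds all partition functions from above at once. The moment identity in its proof is the one used in \cite{EJS} and \cite{LS}.

\begin{lemm}\label{L:upper}
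Let $\mathcal{G}_n$ be the event that $m_{\bx}\leq n^{3/\theta}$ and $\Phi(\bx,\by)\leq l(\by-\bx)^{1/3}\ln^2n$ for all sites $\bx,\by\in[-2n,2n]^2$ with $\by-\bx\in\mathbb{Z}_+^2$. Then $\sP(\mathcal{G}_n)\to1$. Moreover, almost surely only finitely many particles are born in each bounded time interval.
\end{lemm}
{\sc Proof.} Let $0<s\leq\theta$ and $\varrho:=\Gamma(\theta-s/2)/\Gamma(\theta+s/2)$, so that $\ln\varrho=-s\psi(\theta)+O(s^3)$. Consider the medium of (A) with $\rho_1=\rho_2=\theta+s/2$, and write
$$
(Z^{\circ}_{i,j})^s=(Z^{\circ}_{i,0})^s\,(Z^{\circ}_{i,j}/Z^{\circ}_{i,0})^s.
$$
The first factor has mean $\varrho^i$. Using it as a density changes the parameter of the first $i$ horizontal variables to $\theta-s/2$. Then (A) applies, and under the new measure the second factor has mean $\varrho^j$. Thus $\sE(Z^{\circ}_{i,j})^s=\varrho^{i+j}$.

Keeping only the paths through $(1,0)$ and $(1,1)$, we see that $Z^{\circ}_{i,j}$ is at least the product of the independent variables $1/\gamma_{(1,0)}$, $Z((1,1),(i,j))$ and $1/\gamma_{(i,j)}$. Hence $\sE e^{s\Phi(\bo,\bv)}\leq C\exp\{Cs^3l(\bv)\}$ for all $\bv\in\mathbb{Z}_+^2$. With $s=\theta\,l(\bv)^{-1/3}$ this yields
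\begin{equation}\label{tail}
\sP\left(\Phi(\bo,\bv)>u\,l(\bv)^{1/3}\right)\leq Ce^{-\theta u},\qquad u>0.
\end{equation}
Also $\sP(m_{\bx}>n^{3/\theta})\leq Cn^{-6}$. A union bound proves the first assertion.

By (\ref{tail}), almost surely $\Phi(\bo,\bv)\leq l(\bv)$ for all but finitely many $\bv$. Since $\sP(\tau_j\leq t)\leq t^j/j!$, formula (\ref{mean}) shows that the number of births by time $t$ has a finite conditional mean. $\square$

\begin{lemm}\label{L:moments}
If $\bv\neq\bo$ and $|d(\bv)|\leq l(\bv)/2$, then
$$
\sE\,\Phi(\bo,\bv)\geq-C\left(l(\bv)^{1/2}+d(\bv)^2/l(\bv)\right),\qquad{\sf Var}\,\Phi(\bo,\bv)\leq C\,l(\bv).
$$
The variables $\Phi(\bo,\bv)/l(\bv)^{1/3}$, indexed by those of these $\bv$ for which $|d(\bv)|\leq2\,l(\bv)^{2/3}$, form a tight family.
\end{lemm}
{\sc Proof.} At $\rho=\theta$ the function minimized in (B) equals $-\psi(\theta)l(\bv)$ and has derivative $-\psi'(\theta)d(\bv)$. Its second derivative is everywhere at least $|\psi''(2\theta)|\,l(\bv)$. Therefore
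$$
-C\,d(\bv)^2/l(\bv)\leq\Lambda(\bv)+\psi(\theta)l(\bv)\leq0.
$$
Together with (B), this gives the tightness. It also shows that a median of $\Phi(\bo,\bv)$ is at least $-C(l(\bv)^{1/3}+d(\bv)^2/l(\bv))$.

The variable $\ln\gamma_{\bx}$ has a log-concave density, so it satisfies a Poincar\'e inequality \cite{Bobkov}, and product measures inherit this inequality. The derivatives of $-\Phi(\bo,\bv)$ with respect to the variables $\ln\gamma_{\bx}$ are non-negative and sum to $1$ over each of the levels $0,\ldots,l(\bv)-1$. This proves the variance bound. The bound for the mean follows from the bounds for the median and the variance. $\square$

\medskip
The next lemma shows that two sites can be joined, without crossing a wall, at a cost $o(n^{1/3})$.

\begin{lemm}\label{L:join}
Uniformly in sites $\bA,\bB$ such that $k/2\leq l(\bB-\bA)\leq2k$ and $|d(\bB-\bA)|\leq2w$,
$$
\sP\left(\Phi^{-}(\bA,\bB)\geq-n^{0.31}\right)\to1.
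$$
\end{lemm}
{\sc Proof.} Let $r:=\lfloor n^{0.3}\rfloor$. Make the first $2r$ steps equal to $\be_2$ and the last $2r$ steps equal to $\be_1$. It remains to join $\bA':=\bA+2r\be_2$ to $\bB':=\bB-2r\be_1$. Divide the levels between them into intervals of lengths in $[r,2r]$. On each dividing level choose a site nearest to the segment $[\bA',\bB']$. On every path through the chosen sites we have
$$
d\leq\max\{d(\bA'),d(\bB')\}+1+r\leq\max\{d(\bA),d(\bB)\}.
$$
Thus $\Phi^{-}(\bA,\bB)$ is at least a sum of independent terms, namely those of the $4r$ prescribed steps and at most $2k/r$ copies of $\Phi(\bo,\bv)$ with $r\leq l(\bv)\leq2r$ and $|d(\bv)|\leq Crw/k$. By Lemma~\ref{L:moments} the sum has variance at most $Ck$ and mean at least
$$
-C\left(r+kr^{-1/2}+w^2/k\right)\geq-Cn^{0.3}.
$$
Chebyshev's inequality completes the proof. $\square$

\medskip
By independence, Lemma~\ref{L:join} also applies to random sites $\bA,\bB$ on prescribed levels, if they are determined by the medium below the level of $\bA$ and the births up to that level.

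We now turn to the particles. The following lemma uses an embedded branching process in random environment, a standard device in this subject, cf. \cite{CY}.

\begin{lemm}\label{L:growth}
\emph{(a)} If $K$ particles are born at the origin, then the probability that their progeny reaches all levels tends to $1$ as $K\to\infty$.

\emph{(b)} $\sP(\mathcal{S})>0$. There are $L\in\mathbb{N}$ and $c_1>0$ such that, almost surely on $\mathcal{S}$, for all large $i$ at least $e^{c_1i}$ particles are born at some site of level $iL$.

\emph{(c)} For each $n$, let $G_n$ be a maximum of variables $\Phi_{\Pi}$ over a finite set of deterministic families $\Pi$. Then, for all $y\in\mathbb{R}$ and $\eta>0$,
$$
\sP(G_n>(y+\eta)\sigma_n)-o(1)\leq\sP^{*}(G_n>y\sigma_n)\leq\sP(G_n>(y-\eta)\sigma_n)+o(1).
$$
In particular, relations \emph{(\ref{limits})} and their translates hold under $\sP^{*}$.
\end{lemm}
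{\sc Proof.} Let $\mu_i$ and $V_i$ be the conditional mean and variance of the number of descendants at $(i+1)\bv$ of one particle born at $i\bv$. The pairs $(\mu_i,V_i)$ are i.i.d. Take $\bv$ with $d(\bv)/l(\bv)$ negative and close to $0$, and with $L:=l(\bv)$ large. Since $f+\kappa>0$, formula (\ref{mean}) and Lemma~\ref{L:moments} then give $\sE\ln\mu_0>0$. By (\ref{offspring}), $V_0$ is bounded by a polynomial in finitely many $m_{\bx}$, so $\sE\ln^{+}V_0<\infty$. Also $\sE|\ln\mu_0|<\infty$. Choose $\zeta\in(0,1)$ with $\sE\ln(\zeta\mu_0)>0$.

Let $K_0=K$, and let $K_{i+1}$ count the descendants at $(i+1)\bv$ of the $K_i$ particles counted at $i\bv$. By Chebyshev's inequality, applied at the first failure, the $\sP^{\gamma}$-probability that $K_{i+1}<\zeta\mu_iK_i$ for some $i$ is at most
$$
\frac{1}{(1-\zeta)^2K}\sum_{i\geq0}\frac{V_i}{\mu_i^2}\prod_{h<i}(\zeta\mu_h)^{-1}.
$$
The series converges almost surely by the law of large numbers. If there is no failure, then $\liminf i^{-1}\ln K_i\geq2c_1:=\sE\ln(\zeta\mu_0)$. This proves (a).

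Let $\mathcal{E}$ be the event that the largest number $N_i$ of births at a site of level $iL$ satisfies $\liminf i^{-1}\ln N_i\geq2c_1$. The productivities are unbounded, so for any $K$ a single particle has with positive probability at least $K$ descendants at $\bv$. Hence $\sP(\mathcal{S})\geq\sP(\mathcal{E})>0$. Now condition on the medium below level $iL$ and on the births up to that level. If the level has been reached, the conditional probability of $\mathcal{E}$ is at least $\sP(\mathcal{E})$. L\'evy's zero-one law shows that $\mathcal{S}\subset\mathcal{E}$ almost surely, which proves (b).

For (c), approximate $\sP^{\gamma}(\mathcal{S})$ in $L^1$ by a bounded function of finitely many $\gamma_{\bx}$, and replace these variables by independent copies. The resulting version of $G_n$ is independent of the approximating function. It differs from $G_n$ by at most the sum of the absolute changes of the $\ln\gamma_{\bx}$. This sum does not depend on $n$, and so it is negligible compared with $\sigma_n$. $\square$

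\medskip
The next lemma gives a condition under which the actual number of descendants is close to its mean on the logarithmic scale.

\begin{lemm}\label{L:stage}
Let $n$ be large and let $\mathcal{G}_n$ hold. Let $\bA,\bB\in\mathbb{Z}_+^2$ have levels at most $n$, with $j:=l(\bB-\bA)\geq k/2$, and let $\Pi$ be a family of paths from $\bA$ to $\bB$. For times $s,s'$ put
$$
D:=D(\bB,s')-D(\bA,s),\qquad U:=U(\bB,s')-U(\bA,s),
$$
and assume that $|D|\leq2w$. If $\kappa>0$, assume also that $D\cdot d(\bB-\bA)\leq0$ and that $d\leq\max\{d(\bA),d(\bB)\}$ on all paths of $\Pi$. Suppose that $K$ particles are born at $\bA$ by time $s$, where
\begin{equation}\label{reserve}
\ln K+\Phi_{\Pi}+\min\{0,U\}\geq j^{1/3}\ln^2n+n^{0.3}.
\end{equation}
Then, with $\sP^{\gamma}$-probability at least $1-1/n$, at least $K\exp\{\Phi_{\Pi}+U-n^{0.3}\}$ of their descendants are born at $\bB$ by time $s'$.
\end{lemm}
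{\sc Proof.} We may assume that all $K$ particles are born exactly at time $s$, since an earlier birth only helps. Count the descendants at $\bB$ which follow a path of $\Pi$ and for which the partial sums $\tau_i$ of the ancestral lifetimes satisfy
\begin{equation}\label{barrier}
\tau_j\leq aj+D,\qquad\tau_i\geq ai+\min\{D,0\}-1\quad\mbox{for all }i\leq j.
\end{equation}
At least one of the $j$ cyclic shifts of the lifetimes has $\tau_i\geq i\tau_j/j$ for all $i$. Hence (\ref{barrier}) has probability at least $1/j$ times the left side of (\ref{time_low}). Since $D^2/j\leq Cn^{0.28}$, the number $N$ of counted descendants satisfies
$$
\sE^{\gamma}N\geq K\exp\{\Phi_{\Pi}+U-n^{0.29}\}.
$$

Suppose that a particle on a counted line is born at $\by$ at time $u$. By (\ref{barrier}), its delay is at least $\min\{D(\bA,s),D(\bB,s')\}-1$. The assumptions on $\Pi$ and on the sign of $D\cdot d(\bB-\bA)$ then give
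$$
U(\by,u)\geq\min\{U(\bA,s),U(\bB,s')\}-\lambda.
$$
By (\ref{first}) and the definition of $\mathcal{G}_n$, this particle has on average at most
$$
g:=\exp\left\{j^{1/3}\ln^2n+\max\{0,U\}+\lambda\right\}
$$
counted descendants.

Classify the ordered pairs of distinct counted descendants of one initial particle by their last common ancestor $z$. Let $m_z$ be the productivity at the site of $z$. Let $g_z\leq g$ be the mean number of counted descendants of one child of $z$, given the history of $z$ up to its death. On each of the $j$ levels, $\sE^{\gamma}\sum_zm_zg_z=\sE^{\gamma}N$. By (\ref{offspring}), the mean number of pairs with last common ancestor on that level is at most
$$
C_0\,\sE^{\gamma}\sum_z(m_z+m_z^2)g_z^2\leq C_0(1+n^{3/\theta})\,g\,\sE^{\gamma}N.
$$
The $K$ families are independent, so ${\sf Var}^{\gamma}N\leq\left(1+C_0n(1+n^{3/\theta})g\right)\sE^{\gamma}N$. By (\ref{reserve}), $\sE^{\gamma}N/g\geq\exp\{n^{0.3}-n^{0.29}-\lambda\}$. Chebyshev's inequality now shows that $N\geq\sE^{\gamma}N/2$ with probability at least $1-1/n$. $\square$

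\medskip
All our lower bounds come from one strategy. The population first retreats behind the front by a distance $w$, where it is very large. It then follows a family of paths $\Pi$, and returns to the front during the last $k$ generations. Put $n':=2\lfloor n/2\rfloor-k$, and let $\bA_1$ be the site with $l(\bA_1)=k$ and $d(\bA_1)=-w$.

\begin{lemm}\label{L:lower}
Let a site $\bA_2$ of level $n'$, a family $\Pi$ of paths from $\bA_1$ to $\bA_2$ and a site $\bA_3$ of level $n$ be determined by the medium below level $n'$. Let $s_3$ be a deterministic time. Assume that
$$
0\leq d(\bA_3-\bA_2)\leq2w,\qquad|s_3-an|\leq w,\qquad U_3:=U(\bA_3,s_3)=O(n^{1/3}).
$$
If $\kappa>0$, assume also that $d(\bA_2)=-w$ and that $d\leq-w$ on all paths of $\Pi$. Then, for each $\eta>0$, the following implication holds w.h.p. If $\mathcal{S}$ occurs and $\Phi_{\Pi}+U_3\geq\eta n^{1/3}$, then at least $\exp\{\eta n^{1/3}/2\}$ particles are born at $\bA_3$ by time $s_3$.
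\end{lemm}
{\sc Proof.} Let $n_0:=L\lfloor n^{0.32}\rfloor$, and let $\bA_0$ be a site of level $n_0$ with the largest number of births. By Lemma~\ref{L:growth}(b), w.h.p. on $\mathcal{S}$ this number is at least $e^{c_1n_0/L}$. Given the genealogy and the positions, each birth time at $\bA_0$ has mean $n_0$. By Markov's inequality, w.h.p. at least half of these births occur by time $s_0:=n^{0.33}$. Denote the number of such births by $K_0$. Note that $U_0:=U(\bA_0,s_0)=O(n^{0.33})$.

Choose $s_1$ and $s_2$ so that $D(\bA_1,s_1)=D(\bA_2,s_2)=w$. Then
$$
U(\bA_1,s_1)=U(\bA_2,s_2)=U_1:=(\lambda+\kappa)w,\qquad\mbox{where }\lambda+\kappa>0.
$$
By Lemmas~\ref{L:upper} and \ref{L:join}, w.h.p. the event $\mathcal{G}_n$ holds and both $\Phi^{-}(\bA_0,\bA_1)$ and $\Phi^{-}(\bA_2,\bA_3)$ are at least $-n^{0.31}$. Let $K_i$ be the number of births at $\bA_i$ by time $s_i$. We apply Lemma~\ref{L:stage} three times. In the first and third applications we use the paths which define $\Phi^{-}$, and the right side of (\ref{reserve}) is at most $2n^{0.3}$.

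From $\bA_0$ to $\bA_1$ the delay increases and $d$ decreases, so $U_1\geq U_0$. Condition (\ref{reserve}) holds because $\ln K_0$ is at least of order $n^{0.32}$. For the same reason the conclusion of Lemma~\ref{L:stage} implies
$$
\ln K_1\geq U_1-U_0.
$$

From $\bA_1$ to $\bA_2$ we use $\Pi$, and $D=U=0$. The right side of (\ref{reserve}) is at most $n^{0.34}$. The left side is at least $(\lambda+\kappa)w-O(n^{1/3})$, because $\Phi_{\Pi}\geq-U_3$. Hence
$$
\ln K_2\geq U_1-U_0+\Phi_{\Pi}-n^{0.3}.
$$

From $\bA_2$ to $\bA_3$ the delay does not increase and $d$ does not decrease, so $U=U_3-U_1\leq0$. The left side of (\ref{reserve}) is at least
$$
\Phi_{\Pi}+U_3-U_0-n^{0.3}-n^{0.31}\geq\eta n^{1/3}-O(n^{0.33}).
$$
Thus (\ref{reserve}) holds, and $\ln K_3\geq\eta n^{1/3}/2$ for large $n$. $\square$

\medskip
The last lemma is needed only for Theorem~\ref{T:asymmetric}. It says that a wall at a distance $\varepsilon n^{2/3}$ has almost the same effect as a wall on the diagonal.

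\begin{lemm}\label{L:wall}
For each $\eta>0$ there is $\varepsilon>0$, depending only on $\eta$ and $\theta$, such that for $W:=2\lfloor\varepsilon n^{2/3}\rfloor$ and all $y\in\mathbb{R}$
$$
\liminf_{n\to\infty}\sP^{*}\left(\Phi^{W}(\bo,\bx_n)\leq y\sigma_n\right)\geq F_4(y-\eta)-\eta.
$$
\end{lemm}
{\sc Proof.} By Lemma~\ref{L:growth}(c) it suffices to work under $\sP$. Put $j:=2\lfloor\varepsilon^{3/2}n\rfloor$, so that $W/j^{2/3}\to2^{1/3}$. Call the line $\{d=W\}$ the wall, and let $\bB_0,\bB_1,\bB_2$ be its sites on the levels $-j$, $0$, $n+j$. We claim that
\begin{equation}\label{claim}
\limsup_{n\to\infty}\sP\left(\Phi^{-}(\bB_0,\bo)<-5uj^{1/3}\right)\to0\quad\mbox{as }u\to\infty,\mbox{ uniformly in }\varepsilon.
\end{equation}
Below, ``likely'' refers to probabilities which tend to $1$ in this sense, and $\bz$ ranges over the wall sites between $\bB_0$ and $\bB_1$.

Consider the lowest $\bz$ with $\Phi(\bB_0,\bz)>2uj^{1/3}$, if there is one. Its position is determined by the medium below its level. By Lemma~\ref{L:moments}, for large $u$ we then have $\Phi(\bz,\bB_1)\geq-uj^{1/3}$ with conditional probability at least $1/2$. Hence
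$$
\sP\left(\max_{\bz}\Phi(\bB_0,\bz)>2uj^{1/3}\right)\leq2\,\sP\left(\Phi(\bB_0,\bB_1)>uj^{1/3}\right).
$$
By Lemma~\ref{L:moments} again, it is likely that $\max_{\bz}\Phi(\bB_0,\bz)\leq2uj^{1/3}$ and that $\Phi(\bB_0,\bo)\geq-uj^{1/3}$. Splitting the paths from $\bB_0$ to $\bo$ at their last visit to the wall gives
$$
\Phi(\bB_0,\bo)\leq\ln j+\max_{\bz}\left(\Phi(\bB_0,\bz)+\Phi^{-}(\bz,\bo)\right).
$$
So it is likely that $\Phi^{-}(\bz,\bo)\geq-4uj^{1/3}$ for some $\bz$. Take the highest such $\bz$. Its position is determined by the medium on its own level and above. By independence and the second relation in (\ref{limits}), it is likely that $\Phi^{-}(\bB_0,\bz)\geq-uj^{1/3}$. Superadditivity proves (\ref{claim}).

The reflection $(z_1,z_2)\mapsto(-z_2,-z_1)$ preserves $d$ and reverses the levels. It changes the weight of a path only through the convention on the end sites. So (\ref{claim}) holds for $\Phi^{-}(\bx_n,\bB_2)$ as well, with $6u$ in place of $5u$. It is therefore likely that
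$$
\Phi^{W}(\bo,\bx_n)\leq\Phi^{-}(\bB_0,\bB_2)+11uj^{1/3}.
$$
By (\ref{limits}), $\Phi^{-}(\bB_0,\bB_2)/\sigma_{n+2j}\Rightarrow F_4$. It remains to choose $u$ large and then $\varepsilon$ small. $\square$

\vskip0.2cm
\noindent\emph{Proof of Theorem~\emph{\ref{T:symmetric}}.} We start with $X_n$, allowing any $p$ as long as $f>0$. Fix $y$ and put $s_3:=an-y\sigma_n/\lambda$, so that $U(\bx_n,s_3)=-y\sigma_n$. By (\ref{first}),
$$
\sP^{\gamma}(X_n\geq y)\leq\exp\{\Phi(\bo,\bx_n)-y\sigma_n\}.
$$
From (\ref{limits}) and Lemma~\ref{L:growth}(c) we obtain
\begin{equation}\label{X_up}
\limsup_{n\to\infty}\sP^{*}(X_n\geq y)\leq1-F_2(y).
\end{equation}

Now apply Lemma~\ref{L:lower} with $\bA_2:=\bA_1+\bx_{n'-k}$ and $\bA_3:=\bx_n$. If $\kappa=0$, let $\Pi$ contain all paths from $\bA_1$ to $\bA_2$. If $\kappa>0$, let it contain those on which $d\leq-w$. Since $n'-k\sim n$, the law of $\Phi_{\Pi}/\sigma_n$ under $\sP^{*}$ converges to $F_2$ in the first case and to $F_4$ in the second. Letting $\eta\to0$, we get
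\begin{equation}\label{X_low}
\liminf_{n\to\infty}\sP^{*}(X_n\geq y)\geq
\begin{cases}1-F_2(y),&\kappa=0,\\ 1-F_4(y),&\kappa>0.\end{cases}
\end{equation}
This proves the assertion about $X_n$.

Next let $\kappa=0$, and let $n=n(t)$ be the smallest integer exceeding $t/a+y\sigma t^{1/3}/(2(1-a)a^{1/3})$. We have to show that $\sP^{*}(M_t\geq n)\to1-F_1(y)$. Since $\lambda a=1-a$, at every site $\bx$ of level $n$
$$
U(\bx,t)=\lambda(t-an)=-y\sigma n^{1/3}/2+o(n^{1/3}).
$$
If $M_t\geq n$, then a particle has been born on level $n$ by time $t$. By (\ref{first}),
$$
\sP^{\gamma}(M_t\geq n)\leq(n+1)\exp\left\{\max_{l(\bx)=n}\Phi(\bo,\bx)+\lambda(t-an)\right\},
$$
and the third relation in (\ref{limits}) gives $\limsup\sP^{*}(M_t\geq n)\leq1-F_1(y)$.

For the converse, let $\bA_2$ maximize $\Phi(\bA_1,\cdot)$ over level $n'$, and let $\Pi$ contain all paths from $\bA_1$ to $\bA_2$. Choose $\bA_3$ on level $n$ with $d(\bA_3-\bA_2)\in\{0,1\}$, and put $s_3=t$. By Lemma~\ref{L:lower} and (\ref{limits}), with $\sP^{*}$-probability at least $1-F_1(y)-o(1)$ the number of births at $\bA_3$ by time $t$ exceeds a quantity tending to infinity. The medium on the levels $n,n+1,\ldots$ is independent of these births. By Lemma~\ref{L:growth}(a), w.h.p. the progeny of these particles reaches all levels. Only finitely many births occur by time $t$, so some member of this progeny is alive at time $t$. Its level is at least $n$. Theorem~\ref{T:symmetric} is proved. $\square$

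\vskip0.2cm
\noindent\emph{Proof of Theorem~\emph{\ref{T:edge}}.} Here $\lambda=0$. Fix $y$, put $u:=y\sigma_n/\kappa$, and let $\bA_3$ be the site of level $n$ with the smallest value $d(\bA_3)\geq u$. Apply Lemma~\ref{L:lower} with $\bA_2:=\bA_1+\bx_{n'-k}$ and with the family $\Pi$ of the paths on which $d\leq-w$. Since $U_3=-y\sigma_n+O(1)$ and $\Phi_{\Pi}/\sigma_n\Rightarrow F_4$, we get
$$
\liminf_{n\to\infty}\sP^{*}(R_n\geq u)\geq1-F_4(y).
$$

For the upper bound, note that on $\mathcal{G}_n$ the mean number of births at a site $\bx$ with $l(\bx)\leq n$ and $d(\bx)>w$ is at most $\exp\{n^{0.34}-\kappa w\}$. So w.h.p. none of these sites is visited. In that case $R_n\geq u$ requires a line of descent on which $d\leq w$ and which ends with $d\in[u,w]$. By (\ref{mean}), the mean number of such lines is at most $(n+1)\exp\{H_n-y\sigma_n\}$, where
$$
H_n:=\max\left\{\Phi^{w}(\bo,\bx):\ l(\bx)=n,\ |d(\bx)|\leq w\right\}.
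$$
A maximizer $\bx^{*}$ is determined by the medium below level $n$. Let $\bB_0$ and $\bB_1$ be the sites with $d=w$ on the levels $-k$ and $n'+2k$. By superadditivity and Lemma~\ref{L:join}, w.h.p.
$$
\Phi^{-}(\bB_0,\bB_1)\geq\Phi^{-}(\bB_0,\bo)+H_n+\Phi^{-}(\bx^{*},\bB_1)\geq H_n-2n^{0.31}.
$$
Under $\sP^{*}$ the law of $\Phi^{-}(\bB_0,\bB_1)/\sigma_n$ converges to $F_4$. Hence $\limsup\sP^{*}(R_n\geq u)\leq1-F_4(y)$, and the first assertion follows.

By (\ref{mean}), $\overline{R}_n$ is the largest $d(\bx)$ over the sites of level $n$ with $\Phi(\bo,\bx)\geq\kappa\,d(\bx)$. On $\mathcal{G}_n$ it is at most $w$. Thus $\overline{R}_n\geq u$ implies that
$$
\overline{H}_n:=\max\left\{\Phi(\bo,\bx):\ l(\bx)=n,\ |d(\bx)|\leq w\right\}\geq y\sigma_n.
$$
Joining a maximizer to $\bx_{n'+2k}$ by Lemma~\ref{L:join}, we see that w.h.p. $\overline{H}_n\leq\Phi(\bo,\bx_{n'+2k})+n^{0.31}$. On the other hand, $\overline{R}_n\geq u$ whenever $\Phi(\bo,\bA_3)\geq\kappa\,d(\bA_3)$, and w.h.p. $\Phi(\bo,\bA_3)\geq\Phi(\bo,\bx_{n'})-n^{0.31}$. The first relation in (\ref{limits}) now gives $\sP^{*}(\overline{R}_n\geq u)\to1-F_2(y)$. Theorem~\ref{T:edge} is proved. $\square$

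\vskip0.2cm
\noindent\emph{Proof of Theorem~\emph{\ref{T:asymmetric}}.} Write $\chi_n:=\Phi(\bo,\bx_n)/\sigma_n$. By (\ref{mean})--(\ref{time_low}), the logarithm of the mean number of births at $\bx_n$ by time $an+D$ equals $\sigma_n\chi_n+\lambda D+O(\ln n)$ for $|D|\leq w$. Hence
\begin{equation}\label{moment_front}
\lambda(an-\overline{T}_n)/\sigma_n-\chi_n\to0\quad\mbox{in probability},
\end{equation}
which gives the first assertion. The stochastic boundedness of $X_n$ and the inequalities $F_2\leq G\leq F_4$ follow from (\ref{X_up}) and (\ref{X_low}).

To improve (\ref{X_up}), fix $\varepsilon>0$ and $y$, and put $W:=2\lfloor\varepsilon n^{2/3}\rfloor$ and $s:=an-y\sigma_n/\lambda$. By (\ref{first}) and Lemma~\ref{L:upper}, w.h.p. every particle born on the levels $0,\ldots,n$ has $U\geq-w$ at its birth. For large $n$, a particle with this property born at a site with $d>W$ has delay at least $D:=\kappa W/(2\lambda)$. So w.h.p. each particle born at $\bx_n$ by time $s$ is of one of two kinds. Either $d\leq W$ on its line of descent, or one of its ancestors has delay at least $D$.

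The mean number of particles of the first kind is at most $\exp\{\Phi^{W}(\bo,\bx_n)-y\sigma_n\}$. For the second kind, put $h:=D/(a^2n)$. On the event $\{\tau_i\geq ai+D,\ \tau_n\leq s\}$ we have
$$
\lambda(s-\tau_n)+h\left(s-ai-D-(\tau_n-\tau_i)\right)\geq0.
$$
Take the mean of the exponential of the left side, and use $1+\lambda+h=(1+\lambda)(1+ha)$. This bounds the probability of the event by
$$
e^{\lambda s}(1+\lambda)^{-n}\,e^{h(s-ai-D)}(1+ha)^{-(n-i)}\leq\exp\left\{-fn-y\sigma_n+h(s-an)-\frac{D^2}{2a^2n}\right\}.
$$
Here $h(s-an)=O(1)$ and $D^2/(2a^2n)\sim\beta\sigma_n$, where
$$
\beta:=\frac{1}{2^{2/3}\sigma}\left(\frac{\kappa\varepsilon}{1-a}\right)^2>0.
$$
Summing over $i$ and using (\ref{mean}), we bound the mean number of particles of the second kind by $\exp\{(\chi_n-\beta-y+o(1))\sigma_n\}$. Put
$$
Y_n:=\max\left\{\Phi^{W}(\bo,\bx_n)/\sigma_n,\ \chi_n-\beta\right\}\in[\chi_n-\beta,\chi_n].
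$$
We have shown that $\sP(X_n\geq y,\ Y_n\leq y-\delta)\to0$ for all $y$ and all $\delta>0$. Since $X_n$ and $Y_n$ are stochastically bounded under $\sP^{*}$, a finite grid of values $y$ gives
\begin{equation}\label{X<Y}
\sP^{*}(X_n>Y_n+\delta)\to0\quad\mbox{for each }\delta>0.
\end{equation}

As $F_4>F_2$, we can choose $\eta>0$ with $b:=F_4(-\eta)-\eta-F_2(\eta)>0$. Take $\varepsilon$ from Lemma~\ref{L:wall}. With $\sP^{*}$-probability at least $b-o(1)$, both $\Phi^{W}(\bo,\bx_n)\leq0$ and $\chi_n>\eta$ hold. Therefore
\begin{equation}\label{gap}
\liminf_{n\to\infty}\sP^{*}\left(\chi_n-Y_n\geq\min\{\eta,\beta\}\right)\geq b.
\end{equation}
Consider a subsequential limit $(X,Y,\chi)$ of $(X_n,Y_n,\chi_n)$. By (\ref{X<Y}) and (\ref{gap}), $X\leq Y\leq\chi$ almost surely and $Y<\chi$ with positive probability. Since $\chi$ has the law $F_2$, the variable $X$ does not.

Finally, take any $\eta>0$ and the corresponding $\varepsilon$, which does not depend on $c$ or $p$. By (\ref{X<Y}) and Lemma~\ref{L:wall},
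$$
F_4(y)\geq G(y)\geq F_4(y-\eta)-\eta-\left(1-F_2(y+\beta)\right).
$$
If $\kappa/(1-a)\to\infty$, then $\beta\to\infty$. As $\eta$ is arbitrary, $G\to F_4$ pointwise. The convergence is uniform because $F_4$ is a continuous distribution function. Theorem~\ref{T:asymmetric} is proved. $\square$

\vskip0.2cm
\noindent\emph{Proof of Corollary~\emph{\ref{C:lag}}.} The stochastic boundedness follows from Theorems~\ref{T:edge} and \ref{T:asymmetric}. If $f=0$, then Theorem~\ref{T:edge} gives
$$
\liminf_{n\to\infty}\sP^{*}\left(R_n\leq0,\ \kappa\overline{R}_n>\eta\sigma_n\right)\geq F_4(0)-F_2(\eta),
$$
and the right side is positive for small $\eta>0$. If $f>0$, the lower bound follows from (\ref{moment_front}), (\ref{X<Y}) and (\ref{gap}). $\square$

\end{document}
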